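\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}

\title{Perfect state transfer at distance $d$\\ with asymptotically the fewest edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Periodic Graphs}, Godsil showed that periodicity, and hence perfect state transfer, confines eigenvalues to an arithmetic progression. He asked how many edges are needed for perfect state transfer at distance $d$. The best known lower bounds are cubic in $d$, and the best known constructions are exponential. We prove that the bound implied by the arithmetic condition is asymptotically attained. In particular, the least number of edges in a simple unweighted graph with perfect state transfer at distance at least $d$ is $d^3/12+O(d^{14/5})$. The least possible maximum degree is $d/\sqrt2+O(d^{4/5})$, and one family of bipartite graphs attains both.
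\end{abstract}

\section{Introduction}

Graphs are finite, simple and unweighted. Let $G$ have adjacency matrix $A$, with spectral decomposition $A=\sum_\theta\theta F_\theta$. There is \emph{perfect state transfer} (PST) between distinct vertices $u,v$ at time $\tau>0$ if $\exp(\ii\tau A)\be_u=\gamma\be_v$ for a scalar $\gamma$. The \emph{eigenvalue support} of $u$ is $\{\theta:F_\theta\be_u\neq0\}$.

The main theorem of Godsil \cite{G} says that a graph is periodic if and only if the ratios of its nonzero eigenvalues are rational. Its local form, the ratio condition, shows that the support of a vertex involved in PST lies in an arithmetic progression. That paper ends by asking for a good estimate of
\[
\mu(d)=\min\{|E(G)|: G\text{ has PST between two vertices at distance }d\}.
\]
We prove a quantitative converse to the arithmetic condition, and use it to answer this question.

\subsection*{Previous results}

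\emph{Lower bounds.} Coutinho \cite{C19} deduced $\mu(d)>d^3/54$ from Godsil's arithmetic condition in the form given in \cite{G12}. Coutinho, Juliano and Spier \cite{CJS} showed that the minimum PST time is at most $\pi/\sqrt2$. Coutinho and Guo \cite{CG} noted that this improves the constant in the cubic bound. Osborne and Houck \cite{OH} showed that $(1+o(1))d^3/24$ edges are necessary and sufficient for \emph{peak} state transfer, a weaker property.

\emph{Upper bounds.} Christandl et al.\ \cite{Chr} showed that Cartesian powers of $P_2$ and $P_3$ have PST. This gives $\mu(d)\le d\,3^{d/2-1}$ for even $d$. Coutinho \cite{C16} and Kay \cite{K} found smaller examples, but their families are still exponential. As of November 2026, no family of polynomial size was known \cite{OH}. Finding one is Open Problem 2.2 of \cite{CG}. Open Problem 2.1 there asks for a lower bound with exponent greater than $3$.

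\emph{Degree.} In the spectrally extremal case, where the support has exactly $d+1$ elements, Kay \cite{K} proved that the maximum degree is at least $d/\sqrt2$. He suspected that the true bound is $d$.

\subsection*{New results}

Let $g>0$. Call $(g,d)$ \emph{admissible} if either $d$ is even and $g^2$ is an even integer, or $d$ is odd and $g$ is an even integer. Proposition~\ref{lower} collects the consequences of the arithmetic condition. PST at distance $d$ with minimum time $\pi/g$ needs more than $g^2d^3/24$ edges, and in a bipartite graph $(g,d)$ must be admissible. Our main theorem is the converse.

\begin{theorem}\label{main}
Fix $g>0$. For every sufficiently large $d$ with $(g,d)$ admissible, there is a connected bipartite graph of diameter $d$ that has PST, with minimum time $\pi/g$, between two vertices at distance $d$. Their eigenvalue support is $\{g(j-d/2):0\le j\le d\}$. The graph has
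\[
\frac{g^2d^3}{24}+O(d^{14/5})\ \text{ edges}\qquad\text{and}\qquad O(d^{5/2})\ \text{ vertices}.
\]
If $g\le2$, its maximum degree is $gd/2+O(d^{4/5})$.
\end{theorem}

\begin{corollary}\label{cor}
We have $\mu(d)=\Theta(d^3)$. More precisely:
\begin{enumerate}
\item For even $d$, $\mu(d)=d^3/12+O(d^{14/5})$.
\item For all $d$, among graphs with PST at distance at least $d$, the least number of edges is $d^3/12+O(d^{14/5})$ and the least maximum degree is $d/\sqrt2+O(d^{4/5})$.
\item For odd $d$, among bipartite graphs with PST at distance exactly $d$, the least number of edges is $d^3/6+O(d^{14/5})$.
\end{enumerate}
\end{corollary}

This solves Problem 2.2 of \cite{CG}, shows that the bound sought in Problem 2.1 is false, and refutes the degree bound suspected in \cite{K}. For odd $d$ and unrestricted graphs we do not determine the leading constant of $\mu(d)$; we only place it between $1/12$ and $1/6$. The threshold on $d$ in Theorem~\ref{main} is very large, and we have not tried to reduce it.

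As in \cite{C16,K,CG}, we imitate the distance partition of the cube by a partition with auxiliary vertex weights. The possibility that this could give polynomial size is raised in \cite{CG}. The difficulty is that the squared weights in layer $k$ must sum exactly to a number of order $\binom dk$. Our layers have a \emph{core} of vertices of equal weight, and a \emph{tail} with weights $1,2,4,\dots$ that supplies the remaining digits. Almost all edges join consecutive cores. The main work is to join the layers by simple graphs that satisfy all the weight equations exactly.

\section{The lower bound}

The ingredients of this section are essentially known \cite{G,G12,C19,CJS,K}. We include a proof to fix the constants.

\begin{proposition}\label{lower}
Suppose $G$ has PST between $u$ and $v$ at distance $d$, with minimum time $\pi/g$. Then $g^2$ is an even integer, $|E(G)|\ge g^2d(d+1)(d+2)/24$, and the maximum degree is at least $gd/2$. If $G$ is bipartite, then $(g,d)$ is admissible.
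\end{proposition}

\begin{proof}
Let $S$ be the support of $u$, and suppose $\exp(\ii\tau A)\be_u=\gamma\be_v$. Applying the real matrices $F_\theta$ shows that $v$ also has support $S$, and that
\[
F_\theta\be_v=\sigma_\theta F_\theta\be_u,\qquad \sigma_\theta=\exp(\ii\tau\theta)/\gamma=\pm1\qquad(\theta\in S).
\]
Both signs occur, since $\be_v\ne\pm\be_u$. The differences of elements of $S$ lie in $(\pi/\tau)\Z$, so they generate a group $g_0\Z$ with $g_0>0$. Then $\exp(\ii\tau g_0)=-1$ and $\sigma_\theta\sigma_{\theta'}=(-1)^{(\theta-\theta')/g_0}$. It follows that the PST times are the odd multiples of $\pi/g_0$, so $g_0=g$.

The set $S$ consists of the roots of the minimal polynomial of $A$ on $\be_u$, which is monic and integral. Hence $g$ is an algebraic integer, and every automorphism of $\overline{\mathbb Q}$ preserves $g\Z$. Thus $g^2\in\Z$.

The polynomials $P_\pm=\prod_{\sigma_\theta=\pm1}(x-\theta)$ are the minimal polynomials of $A$ on $\be_u\pm\be_v$, so they lie in $\Z[x]$. Modulo $2$ they annihilate the same nonzero vector, so their resultant is even. Its square is an odd multiple of a power of $g^2$. Hence $g^2$ is even.

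The vectors $A^k\be_u$, $0\le k\le d$, are independent. So $S$ contains $d+1$ elements $\theta_0<\dots<\theta_d$, with gaps at least $g$. Therefore
\[
2|E(G)|=\operatorname{tr}A^2\ge\sum_i\theta_i^2\ge\frac1{d+1}\sum_{i<j}(\theta_j-\theta_i)^2\ge\frac{g^2d(d+1)(d+2)}{12}.
\]
The maximum degree is at least $\max_i|\theta_i|\ge gd/2$.

Finally, let $G$ be bipartite and $d$ odd. Changing signs on one colour class shows that $\theta\in S$ implies $-\theta\in S$ and $\sigma_{-\theta}=-\sigma_\theta$. So $2\theta/g$ is an odd integer and $\theta^2$ is rational. As $P_\pm\in\Z[x]$, the numbers $\theta$ and $-\theta$ are not conjugate. Hence $\theta$ is rational. So $g$ is rational, and therefore an even integer.
\end{proof}

Corollary~\ref{cor} follows from this proposition and Theorem~\ref{main}. Use $g=\sqrt2$ with distance $2\lceil d/2\rceil$ for the first two parts, and $g=2$ for the third. The rest of the paper proves Theorem~\ref{main}.

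\section{Reduction to links}

A \emph{layer} is a finite set with a positive integer weight $w(z)$ on each element. Its \emph{mass} is $\sum_z w(z)^2$. An \emph{$(a,b)$-link} from a layer $V$ to a layer $V'$ is a simple bipartite graph between them such that
\[
\sum_{z'\sim z}w(z')=b\,w(z)\quad(z\in V),\qquad
\sum_{z\sim z'}w(z)=a\,w(z')\quad(z'\in V').
\]
The weights are only a tool for the proof. They do not enter the adjacency matrix.

Let $(g,d)$ be admissible with $d\ge3$, and put $\kappa=g^2/4\ge1/2$. Define $M_k$ for $0\le k\le d$, and $a_k,b_k$ for $0\le k<d$, as follows.
\begin{itemize}
\item Suppose $d$ is even. For even $k$ put $M_k=\binom dk$ and $(a_k,b_k)=(k+1,\kappa(d-k))$. For odd $k$ put $M_k=\kappa\binom dk$ and $(a_k,b_k)=(\kappa(k+1),d-k)$.
\item Suppose $d$ is odd. Put $M_0=M_d=1$, and $M_k=\kappa\binom dk$ otherwise. Put $(a_0,b_0)=(1,\kappa d)$ and $(a_{d-1},b_{d-1})=(\kappa d,1)$, and $(a_k,b_k)=\frac g2(k+1,d-k)$ otherwise.
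\end{itemize}
All these numbers are positive integers. In both cases $M_0=1$, $M_1=\kappa d$, $M_{d-k}=M_k$, and
\begin{equation}\label{ab}
a_kb_k=\kappa(k+1)(d-k),\qquad b_kM_k=a_kM_{k+1},\qquad (a_{d-1-k},b_{d-1-k})=(b_k,a_k).
\end{equation}

\begin{lemma}\label{reduce}
Let $V_0,\dots,V_d$ be disjoint layers of masses $M_0,\dots,M_d$. For each $k<d$ take an $(a_k,b_k)$-link from $V_k$ to $V_{k+1}$. Their union is a connected bipartite graph of diameter $d$. The single vertices $u\in V_0$ and $v\in V_d$ are at distance $d$, have support $\{g(j-d/2):0\le j\le d\}$, and have PST with minimum time $\pi/g$.
\end{lemma}

\begin{proof}
Edges join only consecutive layers, and each vertex has a neighbour in each adjacent layer. So a vertex of $V_k$ is at distance $k$ from $u$ and $d-k$ from $v$. This gives the claims about connectivity, bipartiteness and distance.

Let $\mathbf w_k$ be the weight vector of $V_k$, extended by zero. Then $A\mathbf w_k=a_k\mathbf w_{k+1}+b_{k-1}\mathbf w_{k-1}$, where terms out of range are omitted. By \eqref{ab}, $A$ acts on the orthonormal vectors $\mathbf w_k/\sqrt{M_k}$ as $\frac g2T$. Here $T$ is symmetric and tridiagonal, with zero diagonal and $T_{k,k+1}=\sqrt{(k+1)(d-k)}$. The first and last of these vectors are $\be_u$ and $\be_v$.

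The matrix $T$ is the action of the adjacency matrix of the $d$-cube on the normalized indicators of its Hamming levels. It has eigenvalues $2j-d$, all in the support of the first and last coordinates. Also $\exp(\ii\pi T/2)$ sends the first basis vector to $\ii^d$ times the last \cite{Chr}. So PST occurs at time $\pi/g$. This is the minimum time by the first paragraph of the proof of Proposition~\ref{lower}.
\end{proof}

\section{Three integrality lemmas}

A \emph{$q$-chain} is a finite sequence of positive integers in which the ratio of each term to its predecessor is an integer in $[2,q]$.

Our layers will be divided into cells of constant weight. The first lemma makes the numbers of edges between cells integral. The second shares these edges among the vertices of a cell. The third realizes the resulting degrees by a simple graph.

\begin{lemma}[Rounding]\label{round}
Let $x_0,\dots,x_h$ and $y_0,\dots,y_{h'}$ be $q$-chains, and let $s,t\ge0$ be integers. Suppose that
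\begin{equation}\label{div}
y_j\mid x_i\ \text{ if } j\le\max(i-s,0),\qquad x_i\mid y_j\ \text{ if } i\le\max(j-t,0).
\end{equation}
Let $(f_{ij})$ be a real array supported on the band $-s\le j-i\le t$. Suppose $\sum_jf_{ij}y_j\in x_i\Z$ for all $i$, and $\sum_if_{ij}x_i\in y_j\Z$ for all $j$. Then there is an integer array $(e_{ij})$, supported on the same band and with the same weighted row and column sums, such that $|e_{ij}-f_{ij}|\le(q+1)^2$.
\end{lemma}

\begin{proof}
Put $U_{ij}=\sum_{i'\ge i,\,j'\ge j}f_{i'j'}x_{i'}y_{j'}$. Round it down to a multiple $U^*_{ij}$ of $x_iy_j$. Set $U^*_{ij}=0$ if $i>h$ or $j>h'$, and define
\[
e_{ij}x_iy_j=U^*_{ij}-U^*_{i+1,j}-U^*_{i,j+1}+U^*_{i+1,j+1}.
\]
Then $e_{ij}$ is an integer. The same formula with $U$ gives $f_{ij}$, so $|e_{ij}-f_{ij}|\le1+2q+q^2$.

If $j\le\max(i-s,0)$, then $U_{ij}$ is a sum over complete rows $i'\ge i$. It is therefore a multiple of $x_i^2$, and hence of $x_iy_j$. The case $i\le\max(j-t,0)$ is symmetric. So $U_{ij}$ changes only when $i,j\ge1$ and $-s<j-i<t$.

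A change of $\delta$ in such a $U_{ij}$ changes the weighted entries at $(i,j)$ and $(i-1,j-1)$ by $\delta$. It changes those at $(i-1,j)$ and $(i,j-1)$ by $-\delta$. These four positions lie in the band, and the row and column sums are preserved.
\end{proof}

\begin{lemma}[Sharing]\label{share}
Let $w_0,\dots,w_r$ be a $q$-chain, and let $n,D$ be positive integers with $w_0\mid D$. Let $e_0,\dots,e_r$ be nonnegative integers with $\sum_ie_iw_i=nD$. Suppose each $i<r$ satisfies at least one of the following:
\begin{itemize}
\item[\rm(A)] $e_i\ge qn$;
\item[\rm(B)] $w_{i+1}=2w_i$, $\ w_{i+1}\mid D$, and $\sum_{l<i}e_lw_l\le e_iw_i$.
\end{itemize}
Then there are nonnegative integers $\delta_i(\alpha)$, for $0\le i\le r$ and $0\le\alpha<n$, with
\[
\sum_\alpha\delta_i(\alpha)=e_i,\qquad\sum_i\delta_i(\alpha)w_i=D,\qquad|\delta_i(\alpha)-e_i/n|<q+1.
\]
\end{lemma}

\begin{proof}
For $z\in\Z$ put $\beta_\alpha(z)=\lfloor(z+\alpha)/n\rfloor$. This is nondecreasing in $z$, differs from $z/n$ by less than $1$, and satisfies $\sum_\alpha\beta_\alpha(z)=z$. Let $z_i=\sum_{l\ge i}e_lw_l/w_i$ and define
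\[
\delta_r(\alpha)=\beta_\alpha(z_r),\qquad
\delta_i(\alpha)=\beta_\alpha(z_i)-\frac{w_{i+1}}{w_i}\beta_\alpha(z_{i+1})\quad(i<r).
\]
The first and third conclusions are immediate. The second sum telescopes to $w_0\beta_\alpha(nD/w_0)=D$.

It remains to prove nonnegativity, which is clear for $i=r$. Under (A), $\delta_i(\alpha)>e_i/n-q-1\ge-1$, which suffices. Under (B), write $D=Lw_{i+1}$ and put $p=2nL-z_i$ and $p'=nL-z_{i+1}$. Then $p=\sum_{l<i}e_lw_l/w_i$ lies in $[0,e_i]$, and $p'=(p+e_i)/2\ge p$. Hence
\[
\delta_i(\alpha)=\beta_\alpha(-p)-2\beta_\alpha(-p')\ge-\beta_\alpha(-p')\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[Realization]\label{real}
Let $r_1,\dots,r_m$ and $c_1,\dots,c_n$ be sequences of nonnegative integers, both with sum $e>0$. Let $p\ge0$, and suppose $r_i\le e/m+p$ and $c_j\le e/n+p$ for all $i,j$. If
\begin{equation}\label{GR}
\frac e{mn}+\frac pm+\frac pn+\frac{p^2}e\le1,
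\end{equation}
then these are the degree sequences of the two sides of a simple bipartite graph.
\end{lemma}

\begin{proof}
By the Gale--Ryser theorem \cite{Ga,R}, it suffices that for each $l$ the sum of the $l$ largest $r_i$ is at most $\sum_j\min(c_j,l)$. Let $R=\max r_i$ and $C=\max c_j$. Condition \eqref{GR} gives $RC\le e$. If $l\ge C$, then $\sum_j\min(c_j,l)=e$. If $l<C$, this sum is at least $le/C\ge lR$.
\end{proof}

\section{The layers}

From now on $g$ is fixed and $d$ is large. All asymptotic notation refers to $d\to\infty$, may depend on $g$, and is uniform in every other index. We write $f\asymp f'$ for $f=\Theta(f')$. Put $Q=d^{1/5}$.

Let $V_0$ be one vertex of weight $1$, and let $V_1$ be $\kappa d$ vertices of weight $1$. We construct $V_k$ for $2\le k\le d/2$. For $k>d/2$, let $V_k$ be a copy of $V_{d-k}$, with the same parameters.

For $2\le k\le d/2$ put
\[
\rho_k=\sqrt{\kappa k(d-k)},\qquad K_k=g^2\,100^{\min(k,400)}\frac d{\sqrt k},\qquad \zeta_k=\sqrt{\frac{M_k}{\rho_k+K_k}}.
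\]
Then $\rho_k\asymp\sqrt{kd}$ and $K_k\asymp d/\sqrt k$, and both are $O(d)$. Since $M_k=\Omega(d^2)$, we have $\zeta_k=\Omega(\sqrt d)$. Also $K_k\ge10^4g^2\sqrt d$, so $Q^2\log d=o(K_k)$. For $k\le\sqrt d$ we have $\rho_k\le K_k$.

Choose a core weight $W_k=c\,2^{h-1}$ as follows.
\begin{itemize}
\item If $k\le\sqrt d$, let $c=2$ and choose $h$ with $2^h\le\zeta_k<2^{h+1}$.
\item If $k>\sqrt d$, choose $h$ with $Q/2\le\zeta_k/2^{h-1}<Q$, and let $c=\lfloor\zeta_k/2^{h-1}\rfloor$.
\end{itemize}
In both cases $1\le h=O(d)$ and $2\le c\le Q$. Put $\nu_k=M_k/W_k^2$. The ratio $\nu_k/(\rho_k+K_k)$ lies in $[1,4]$ in the first case, and in $[1,1+O(1/Q)]$ in the second.

The layer has $h$ \emph{tail cells}, of weights $w_i=2^i$ for $0\le i<h$. It has one further cell, the \emph{core}, of weight $w_h=W_k$. For $i=0,\dots,h-1$ in turn, let the size $n_i$ of cell $i$ be the least integer $n_i\ge K_k$ such that
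\[
w_{i+1}^2\ \Big|\ M_k-\sum_{l\le i}n_lw_l^2.
\]
By the previous step, this prescribes $n_i$ modulo $(w_{i+1}/w_i)^2$. So $K_k\le n_i<K_k+Q^2$, and each tail cell has size $(1+o(1))K_k$. Since $2^h\le W_k$ and $K_k\le\nu_k$,
\begin{equation}\label{tail}
\sum_{i<h}n_iw_i^2\le(\tfrac13+o(1))K_kW_k^2\le(\tfrac13+o(1))M_k.
\end{equation}
Give the core $N_k=(M_k-\sum_{i<h}n_iw_i^2)/W_k^2$ vertices. This is a positive integer, and $V_k$ has mass exactly $M_k$. The estimates above give
\begin{gather}
\nu_k\ge N_k\ge(\tfrac23-o(1))\nu_k,\qquad N_k\ge\rho_k+\tfrac12K_k,\label{Nlow}\\
N_k\le8K_k\ \text{ if }k\le\sqrt d,\qquad N_k\le\rho_k+O(K_k+d^{4/5})\ \text{ in all cases}.\label{Nup}
\end{gather}

\section{The links}

By the symmetry in \eqref{ab}, it suffices to construct the link from $V_k$ to $V_{k+1}$ for $0\le k\le(d-1)/2$. We call it link $k$. Link $0$ is a star.

For link $1$, let the cells of $V_2$ have weights $2^j$ and sizes $n_j$. These weights are $O(\sqrt d)$, and $n_j\asymp d$. Give each vertex of cell $j$ degree $a_12^j$, and put $e_j=a_12^jn_j$. Then $\sum_je_j2^j=a_1M_2=b_1|V_1|$ and $e_j\ge K_2/2\ge2|V_1|$. Lemma~\ref{share}, with $q=2$, $D=b_1$ and condition (A), assigns to each vertex of $V_1$ a degree towards each cell. For each $j$, apply Lemma~\ref{real} with $p=3$. The left side of \eqref{GR} is $O(d^{-1/2})$, so the required graphs exist. Their union is link $1$.

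Now fix $2\le k\le(d-1)/2$. Write $a=a_k$, $b=b_k$ and $J=\sqrt{ab}$. Let $K,M,\nu,N$ be the parameters of $V_k$, and let $K',M',\nu',N'$ be those of $V_{k+1}$. Denote the cell weights and sizes by
\[
x_i,\ m_i\quad(0\le i\le h)\ \text{ in }V_k,\qquad y_j,\ n_j\quad(0\le j\le h')\ \text{ in }V_{k+1}.
\]
The core weights are $X=x_h$ and $Y=y_{h'}$. Put $q=2$ if $k+1\le\sqrt d$, and $q=Q$ otherwise. Both weight sequences are $q$-chains, and $q^2\log d=o(\sqrt d)$. We have
\[
a\asymp k,\qquad b\asymp d,\qquad J\asymp\sqrt{kd},\qquad K\asymp K',\qquad\nu\asymp\nu'.
\]
The identity $b\nu X^2=bM=aM'=a\nu'Y^2$ gives
\begin{equation}\label{XY}
bX/Y=J\sqrt{\nu'/\nu},\qquad aY/X=J\sqrt{\nu/\nu'}.
\end{equation}

We first seek the number $e_{ij}$ of edges between cell $i$ of $V_k$ and cell $j$ of $V_{k+1}$. These numbers must satisfy the row and column equations
\begin{equation}\label{eq}
\sum_je_{ij}y_j=b\,m_ix_i,\qquad\sum_ie_{ij}x_i=a\,n_jy_j.
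\end{equation}

\subsection*{Step 1: the band}

We claim that
\begin{equation}\label{aK}
aK'\ge50qK\qquad\text{and}\qquad aK'\ge3q^2N.
\end{equation}
The integer $a$ is at least $(k+1)/2$. If $k<400$, then $a\ge2$ and $K'\ge50K$. If $k\ge400$, then $a\ge200$ and $K/2\le K'\le K$. Thus $aK'\ge100K$ always. When $q=2$ we have $N\le8K$, which proves \eqref{aK}. When $q=Q$ we have $k>\sqrt d-1$, so $a=\Omega(\sqrt d)$ and $N=O(\sqrt{kd})$. As $aK'\asymp d\sqrt k$, the claim again follows.

Choose the integer $t$ so that
\[
E:=bK/2^{t+1}\in[2qK,4qK).
\]
Put $E'=aK'/2^{s+1}$, where $s$ is chosen as follows. If $k<400$, take $s=0$. If $k\ge400$, choose the integer $s$ so that $E'\in[E,2E)$; then $s\ge1$ by \eqref{aK}. In both cases
\[
E\le E'=O(E),\qquad 2^t\asymp d/q,\qquad2^s\asymp k/q.
\]
In particular $t\to\infty$ and $s+t=O(\log d)$. We use only pairs $(i,j)$ in the band $-s\le j-i\le t$.

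We have $2^h\le X\le q2^{h-1}$, and likewise for $Y$ and $h'$. Also $Y/X\asymp\sqrt{d/k}$. Hence $2^{h'-h-t}=O(q^2/\sqrt d)\to0$ and $2^{h'-h+s}=\Omega(\sqrt d/q^2)\to\infty$. So
\begin{equation}\label{corner}
-s<h'-h<t.
\end{equation}

We check \eqref{div}. If $j\le\max(i-s,0)$, then $j<h'$ by \eqref{corner}, so $y_j=2^j$. Now $2^i\mid x_i$, except possibly when $i=h$ and $q=Q$. In that case $2^{i-1}\mid x_i$ and $s\ge1$. Either way $y_j\mid x_i$. The other half of \eqref{div} follows in the same way from $t\ge1$.

\subsection*{Step 2: a real solution}

Call a pair \emph{tail--tail} if $i<h$ and $j<h'$. The band is the disjoint union of the following:
\begin{itemize}
\item the \emph{inner} pairs, which are the tail--tail pairs with $-s<j-i<t$;
\item the \emph{main} pair $(i,\min(i+t,h'))$ of each tail row $i<h$;
\item the \emph{main} pair $(\min(j+s,h),j)$ of each tail column $j<h'$;
\item the pair of cores $(h,h')$.
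\end{itemize}
We construct a real solution $(f_{ij})$ of \eqref{eq}. On inner pairs put
\begin{equation}\label{inner}
f_{ij}=E+2(q+1)^2(i-j)=(1+o(1))E.
\end{equation}
Process the tail equations in the order column $0$, row $0$, column $1$, row $1$, and so on, skipping indices that are not tail indices. Apart from inner pairs and its own main pair, row $i$ contains at most the pair $(i,i-s)$. This is the tail--tail main pair of an earlier column. Likewise column $j$ contains at most the extra pair $(j-t,j)$, the tail--tail main pair of an earlier row. So each equation in turn determines its own main entry.

We show by induction that every tail--tail main entry lies in $[0,3E']$. The estimates use only this bound on earlier main entries, so the error terms do not accumulate.

In row $i$, the right side of \eqref{eq} is $(2+o(1))E2^{i+t}$. The earlier main entry contributes between $0$ and $3E'2^{i-s}=o(E2^{i+t})$. The inner entries contribute between $0$ and $(1+o(1))E2^{i+t}$. If $i+t<h'$, their contribution equals $(1+o(1))E2^{i+t}$, because $t\to\infty$.

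In column $j$, the right side is $(2+o(1))E'2^{j+s}$. The earlier main entry contributes between $0$ and $3E'2^{j-t}=o(E'2^{j+s})$. The inner entries contribute between $0$ and $(1+o(1))E2^{j+s}$, and $E\le E'$.

In each case the main entry supplies a fraction between $\frac12-o(1)$ and $1$ of the right side. A tail--tail main entry is therefore positive and at most $(2+o(1))E'$. This completes the induction.

Finally, define $f_{hh'}$ by the equation of row $h$. The equation of column $h'$ then holds as well. Indeed, the row equations multiplied by $x_i$ sum to $\sum f_{ij}x_iy_j=bM$, and $bM=aM'$.

The entries in the band have the following properties.
\begin{itemize}
\item[(P1)] Each tail--tail entry is at least $(1-o(1))E$ and is $O(E)$. It equals $(1+o(1))E$ if $j-i\ne-s$.
\item[(P2)] For $i<h$, the entry at $(i,h')$ is between $\frac12-o(1)$ and $1+o(1)$ times $bK2^i/Y$. For $j<h'$, the entry at $(h,j)$ is between $\frac12-o(1)$ and $1+o(1)$ times $aK'2^j/X$.
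\item[(P3)] The entry at $(h,h')$ is at least $(\frac13-o(1))J\sqrt{\nu\nu'}$.
\end{itemize}
We have just proved (P1) and (P2). For (P3), use \eqref{tail}. The tail rows account for at most $(\frac13+o(1))bM$ of $\sum f_{ij}x_iy_j$, and the same holds for the tail columns. All their entries are nonnegative. So $f_{hh'}XY\ge(\frac13-o(1))bM$, and $bM/(XY)=J\sqrt{\nu\nu'}$ by \eqref{XY}.

\subsection*{Step 3: an integer solution}

Every entry $f_{ij}$ in the band is $\Omega(K)$. This is clear in (P1) and (P3). In (P2) we have $i+t\ge h'$, so $bK2^i/Y\ge E2^{h'+1}/Y\ge4E/q\ge8K$. The other case of (P2) is the same, with $E'$ in place of $E$.

Apply Lemma~\ref{round}. As $q^2=o(K)$, each entry in the band changes by a factor $1+o(1)$. We obtain an integer solution $(e_{ij})$ of \eqref{eq}. It vanishes off the band, is positive and $\Omega(K)$ on the band, and satisfies (P1)--(P3). By \eqref{inner}, the inner entries in each column are nondecreasing in $i$.

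By nonnegativity, $e_{ij}y_j\le bm_ix_i$ and $e_{ij}x_i\le an_jy_j$. Multiplying these gives
\begin{equation}\label{CS}
e_{ij}\le J\sqrt{m_in_j}.
\end{equation}

\subsection*{Step 4: degrees of individual vertices}

Apply Lemma~\ref{share} to each row and each column, restricted to the band. For row $i$, take $n=m_i$, $D=bx_i$ and the weights $y_j$. For column $j$, take $n=n_j$, $D=ay_j$ and the weights $x_i$. The smallest weight divides $D$ by \eqref{div}. We must check (A) or (B) for every entry but the last.

\emph{Tail rows, and tail columns when $k\ge400$.} Here $n\le(1+o(1))K$. Each entry to be checked is tail--tail, so it is at least $(1-o(1))2qK\ge qn$. Thus (A) holds.

\emph{Tail columns when $k<400$.} Here $q=2$ and $s=0$. Column $j$ runs from $i_0=\max(j-t,0)$ to $\min(j,h)$. Let $i_0\le i<\min(j,h)$. Then $x_{i+1}=2^{i+1}$ divides $D=a2^j$. The inequality in (B) is trivial for $i=i_0$. For $i>i_0$, monotonicity of the inner entries gives $e_{lj}\le e_{ij}$ for $i_0<l<i$. Also (P1) gives $e_{i_0j}\le2e_{ij}$. Hence
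\[
\sum_{l<i}e_{lj}2^l\le e_{ij}\Bigl(2^{i_0+1}+\sum_{i_0<l<i}2^l\Bigr)=e_{ij}2^i,
\]
and (B) holds.

\emph{The core column.} Put $h_0=\min(h,h')$. If $i\le h_0-2$, then $x_{i+1}=2^{i+1}$ divides $Y$. By (P2),
\[
\sum_{l<i}e_{lh'}2^l\le(\tfrac13+o(1))\frac{bK4^i}Y\le e_{ih'}2^i,
\]
so (B) holds. If $h_0-1\le i<h$, then $2^i\ge\min(X,Y)/q$. By (P2) and \eqref{XY},
\[
e_{ih'}\ge\frac K{3q}\min(b,bX/Y)=\Omega(KJ/q)=\Omega(d^{3/2}/q).
\]
This exceeds $qN'=O(qd)$, so (A) holds.

\emph{The core row.} For $j\le h_0-2$, condition (B) holds exactly as for the core column. For $h_0-1\le j<h'$ we have
\[
e_{hj}\ge\min\Bigl(\frac{aK'}{3q},\ \frac{K'}{3q}\cdot\frac{aY}X\Bigr).
\]
The first term is at least $qN$ by \eqref{aK}. The second is $\Omega(d^{3/2}/q)$, and so is also at least $qN$. Thus (A) holds.

Every vertex now has a prescribed degree towards each cell of the other layer. These degrees give exactly the weight sums required of an $(a,b)$-link. For each pair $(i,j)$, the degrees on both sides sum to $e_{ij}$ and are within $q+1$ of their means.

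\subsection*{Step 5: the simple graph}

We apply Lemma~\ref{real} with $p=q+1$ to each pair of cells in the band. All cell sizes and all these $e_{ij}$ are $\Omega(K)$, so the last three terms of \eqref{GR} are $o(1)$.

For a tail--tail pair, the first term is $O(E/K^2)=O(q/K)=o(1)$. So \eqref{GR} holds.

For the other pairs, note that $J\le\min(\rho_k,\rho_{k+1})+\sqrt{\kappa d}$. With \eqref{Nlow} and $K,K'\ge10^4g^2\sqrt d$, this gives
\[
L:=\min(N,N')\ge J+\sqrt d.
\]
In particular $J\le\sqrt{\nu\nu'}$. For $i<h$ we have $x_i\le X/2$, so \eqref{eq}, \eqref{XY} and \eqref{Nlow} give
\[
\frac{e_{ih'}}{m_iN'}\le\frac{bX}{2YN'}\le\frac{\nu'}{2N'}\le\frac34+o(1).
\]
Symmetrically, $e_{hj}/(Nn_j)\le\frac34+o(1)$ for $j<h'$. So \eqref{GR} holds for these pairs.

For the two cores, \eqref{CS} gives $e_{hh'}/(NN')\le J/L$, and (P3) gives $e_{hh'}\ge L$. The left side of \eqref{GR} is therefore at most
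\[
\frac{J+2(q+1)+(q+1)^2}L<1.
\]

Thus each pair of cells can be joined by a simple bipartite graph with the prescribed degrees. The union of these graphs is an $(a,b)$-link from $V_k$ to $V_{k+1}$.

\section{Counting}

By Lemma~\ref{reduce}, the graph we have built has the required diameter, support and state transfer. It remains to estimate its size. Sums over $k$ below run over $2\le k\le d-2$, and $\sum_kK_k=O(d^{3/2})$.

\emph{Vertices.} Layer $k$ has $O(dK_k)$ vertices, and $V_0,V_1,V_{d-1},V_d$ have $O(d)$ in all. The total is $O(d^{5/2})$.

\emph{Edges.} Links $0$ and $1$ and their mirror images have $O(d^2)$ edges. In each other link, a cell is joined to $O(\log d)$ cells. So there are $O(d\log d)$ tail--tail pairs, each with $O(QK_k)$ edges. There are $O(\log d)$ pairs consisting of a tail cell and a core, each with $O(dK_k)$ edges. Over all links, these two kinds of pair contribute
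\[
O\Bigl(Qd\log d\sum_kK_k\Bigr)=O(d^{27/10}\log d)
\]
edges. Consecutive cores are joined by at most $N_kN_{k+1}\le(N_k^2+N_{k+1}^2)/2$ edges. By \eqref{Nup}, these contribute at most
\[
\sum_kN_k^2\le\sum_k\kappa k(d-k)+O\Bigl(d\sum_k(K_k+d^{4/5})\Bigr)=\frac{\kappa d^3}6+O(d^{14/5}).
\]
As $\kappa=g^2/4$, the graph has at most $g^2d^3/24+O(d^{14/5})$ edges. Proposition~\ref{lower} gives the matching lower bound.

\emph{Degrees.} Suppose $g\le2$. By symmetry we consider only layers $k\le d/2$. The vertex $u$ has degree $\kappa d\le gd/2$. Degrees within link $1$ are $O(\sqrt d\log d)$.

In link $k$ with $2\le k\le\sqrt d$, all cell sizes are $\asymp K_k$. By \eqref{CS} and Step 4, each vertex has $O(J+q)=O(d^{3/4})$ neighbours in each of $O(\log d)$ cells. So vertices in layers $1\le k\le\sqrt d$ have degree $O(d^{3/4}\log d)$.

If $\sqrt d<k\le d/2$, the tail cells of the adjacent layers have size $O(d^{3/4})$. We have $\rho_l\le gd/4$ for every $l$. By \eqref{Nup}, a vertex of $V_k$ has degree at most
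\[
N_{k-1}+N_{k+1}+O(d^{3/4}\log d)\le gd/2+O(d^{4/5}).
\]
Proposition~\ref{lower} again gives the matching lower bound. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
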